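\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Griess Algebras and Connected Correlation Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roitman proved that every commutative algebra $A$ with a non-degenerate
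symmetric invariant bilinear form embeds into the Griess algebra of a simple
vertex algebra $V=\kk\vac\oplus V_2\oplus V_3\oplus\cdots$, compatibly with a
unit of $A$ and with a given finite group of automorphisms. We give a short
elementary proof. We construct only the connected parts of the correlation
functions, and obtain $V$ in one step as a quotient of a tensor algebra. The
argument works over any field of characteristic~0.
\end{abstract}

\section{Introduction}

Let $V=\bigoplus_{d\in\Z}V_d$ be a graded vertex algebra over a field $\kk$ of
characteristic 0, with products $a(n)b$, $n\in\Z$, and unit $\vac$. Following
Griess \cite{griess}, one says that $V$ is OZ if
$V=\kk\vac\oplus V_2\oplus V_3\oplus\cdots$. The formulas
\begin{equation}\label{griess}
ab=a(1)b,\qquad \form ab\,\vac=a(3)b
\end{equation}
then turn $V_2$ into a commutative, usually non-associative, algebra with a
symmetric bilinear form satisfying the invariance condition
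$\form{ab}c=\form a{bc}$. This is the \emph{Griess algebra} of~$V$.

\subsection{Formulation of the results}

We give a new proof of the following theorem, which Roitman
\cite[Theorem~1.1]{roitman} established for $\kk\subseteq\mathbb C$. Embeddings
and automorphisms of $A$ are understood to preserve both the product and the
form. The dimension of $A$ is arbitrary.

\begin{theorem}\label{main}
Let $A$ be a commutative algebra over $\kk$ with a non-degenerate symmetric
invariant bilinear form, and let $G\subseteq\Aut A$ be a finite group. There is
a simple OZ vertex algebra $V$ with the following properties.
\begin{enumerate}
\item\label{main:emb} The Griess algebra $V_2$ contains $A$.
\item\label{main:vir} If $e$ is a unit of $A$, then $\omega=2e$ is a Virasoro
element of $V$.
\item\label{main:aut} The action of $G$ on $A$ extends to $V$, so that
$G\subseteq\Aut V$.
\end{enumerate}
\end{theorem}

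Like the algebra of \cite{roitman}, our $V$ also carries an $sl_2$ structure and
a non-degenerate invariant bilinear form (Section~\ref{sec:sl2}). The
non-degeneracy hypothesis on $A$ can be dropped (Remark~\ref{rem:degenerate}).

The idea is to look for the vacuum correlation functions of elements of $A$ as
sums, over all partitions of the set of variables, of products of
\emph{connected} functions. We define connected functions by a simple
inequality on exponents. In three or more variables they have at most double
poles, and the product of $A$ imposes one linear recursion on these poles. We
choose a single solution of the recursion. It gives a functional $f$ on a tensor
algebra $U$, and we set
\[
V=U/\{u\in U\mid f(Uu)=0\}.
\]
The inequality on exponents says that $V$ is OZ, and the form of the quotient
makes $V$ simple.

\subsection{Previously known results}

The best known Griess algebra is that of the Moonshine module \cite{flm}.
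Commutative associative algebras and several families of Jordan algebras were
realized as Griess algebras by Lam \cite{lam96,lam99} and by Ashihara and
Miyamoto \cite{am}.

The only earlier proof of Theorem~\ref{main} that we know is the original one
\cite{roitman}. It treats all solutions of the recursion for the full
correlation functions at once. They form a vertex coalgebra, from which one
derives a vertex algebra $B$ with a large component $B_0$. One then proves that
$B_0$ is a polynomial algebra, chooses a character of it, and divides $B$ by the
radical of the corresponding invariant form. Working with connected functions
makes all these steps unnecessary, together with the enveloping algebras, free
vertex algebras and component decompositions on which they rest. It also removes
the poles of order 4 from the recursion, and reduces (\ref{main:aut}) to taking
an average. Apart from the basic identities, the only result we quote in proving
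Theorem~\ref{main} is the standard existence theorem for vertex algebras.

Several ingredients do come from \cite{roitman}. The plan of building
correlation functions inductively from their poles is Roitman's.
Propositions~\ref{prop:poles} and~\ref{prop:E} are simpler counterparts of the
results of his Sections~3.5 and~5.3, and the multiplier in \eqref{split} is his.
So are the products $\pi(M)$. Our connected functions play the role of his
indecomposable admissible functions, of which he gives examples by means of
graphs in his Section~6.3. We prove all that we use of this.

Connected (or truncated) functions, and the recovery of a state space from
vacuum expectation values, are classical in quantum field theory. For
meromorphic fields see Gaberdiel and Goddard \cite{gg}, where uniqueness of the
vacuum is derived from a cluster property. The operator $E_k$ below is that of
the conformal Ward identity \cite{bpz}. Explicit sums of the type \eqref{phi}
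were given by Hurley and Tuite \cite{ht} for the Virasoro algebra and by Zhao
\cite{zhao} for Jordan algebras of type $B$. Our formula \eqref{Epi} extends the
rule of \cite{ht} for inserting a vertex into a cycle.

\subsection{Organization of the manuscript}

Section~\ref{sec:general} lists the facts about vertex algebras that we need.
Section~\ref{sec:connected} deals with rational functions and does not involve
$A$. The correlation functions are constructed in Section~\ref{sec:corr}, and
the algebra $V$ in Section~\ref{sec:V}.

\subsection{Further questions}

Roitman conjectured that one can arrange $V_2=A$, and that all $V_d$ can be made
finite-dimensional when $A$ is. We do not address these questions. Our recursion
determines each connected function only up to a function with simple poles, and
one may ask whether a suitable choice gives these properties.

\section{General facts about vertex algebras}\label{sec:general}

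We refer to \cite{kac,ll} for the definition of a vertex algebra. Write
$Y(a,z)=\sum_n a(n)z^{-n-1}$ and $Da=a(-2)\vac$. Then
$(Da)(n)=[D,a(n)]=-n\,a(n-1)$, and
\begin{gather}
[a(m),b(n)]=\sum_{s\ge0}\binom ms\big(a(s)b\big)(m+n-s),\label{comm}\\
Y\big(a(m)b,w\big)=\Res_z\big((z-w)^m\,Y(a,z)Y(b,w)-(-w+z)^m\,Y(b,w)Y(a,z)\big),
\label{assoc}
\end{gather}
where each binomial is expanded in non-negative powers of its second term. A
grading must satisfy $\vac\in V_0$ and $V_i(n)V_j\subseteq V_{i+j-n-1}$.

An element $\omega\in V_2$ is a \emph{Virasoro element} if $\omega(0)=D$, if
$\omega(1)$ acts on each $V_d$ as $d$, and if the operators $\omega(n+1)$
satisfy the Virasoro relations. In an OZ algebra the third condition follows
from the first two, since \eqref{comm} then gives
\[
[\omega(m),\omega(n)]=(m-n)\,\omega(m+n-1)
+\delta_{m+n,2}\binom m3\form\omega\omega .
\]

The following existence theorem is found in \cite{fkrw},
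\cite[Theorem~4.5]{kac} and \cite[Theorem~5.7.1]{ll}. For the theory over an
arbitrary field of characteristic 0 see \cite{mn}.

\begin{theorem}\label{thm:exist}
Let $V$ be a linear space with a vector $\vac$, an operator $D$ such that
$D\vac=0$, and a subspace $A$. Let $a\mapsto a(z)=\sum_n a(n)z^{-n-1}$ be a
linear map $A\to\Hom\big(V,V((z))\big)$ such that, for all $a,b\in A$,
\[
a(z)\vac\in a+zV[[z]],\qquad [D,a(z)]=\partial_z a(z),\qquad
(z-w)^n[a(z),b(w)]=0\quad\text{for } n\gg0 .
\]
If the vectors $a_1(n_1)\cdots a_l(n_l)\vac$ with $l\ge0$ and $a_i\in A$ span
$V$, then $V$ has a unique vertex algebra structure with unit $\vac$ such that
$Y(a,z)=a(z)$ for $a\in A$ and $Dv=v(-2)\vac$ for $v\in V$.
\end{theorem}

\section{Connected functions}\label{sec:connected}

\subsection{Definition of connected functions}

Let $I$ be a finite set of positive integers with $|I|\ge2$. We write
$z_{ij}=z_i-z_j$, and omit the braces in $I\setminus\{i\}$ and $I\cup\{k\}$. For
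a symmetric integer matrix $M=(m_{ij})_{i,j\in I}$ with zero diagonal and a
subset $J\subseteq I$, put
\[
\pi(M)=\prod_{i<j}z_{ij}^{-m_{ij}},\qquad
M(J)=\sum_{i\in J,\ j\in I\setminus J}m_{ij}.
\]
Think of $M$ as a graph with $m_{ij}$ edges between $i$ and $j$, negative
multiplicities being allowed. Then $M(J)$ is the size of the cut separating $J$
from its complement.

\begin{definition}
The matrix $M$ is \emph{connected} if all its row sums equal 4 and $M(J)\ge4$
whenever $\varnothing\ne J\subsetneq I$. A \emph{connected function} is a linear
combination of the products $\pi(M)$ with $M$ connected. The space of these
functions is denoted by $C^I$.
\end{definition}

For example, $C^{\{1,2\}}=\kk\,z_{12}^{-4}$ and
$C^{\{1,2,3\}}=\kk\,(z_{12}z_{13}z_{23})^{-2}$. Adding up the rows of a
connected matrix indexed by $J$, we get
\begin{equation}\label{count}
\sum_{i,j\in J,\ i<j}m_{ij}=2|J|-\tfrac12M(J).
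\end{equation}
The case $J=I$ shows that connected functions are homogeneous of degree $-2|I|$.
If $|I|\ge3$, the case $J=\{i,j\}$ shows that $m_{ij}\le2$, so for
$\alpha\in C^I$ and $i\neq j$ we can define
\[
\rho_{ij}\alpha=\big(z_{ij}^2\,\alpha\big)\big|_{z_i=z_j}.
\]
This is a function of the variables indexed by $I\setminus i$. Renaming $z_j$ as
$z_i$ turns it into $\rho_{ji}\alpha$. We call the pair $\{i,j\}$ a \emph{double
pole} of $\alpha$ if $\rho_{ij}\alpha\ne0$. For distinct $i,j,s,t$ we have
\begin{equation}\label{rhorho}
\rho_{st}\rho_{ij}\alpha=\rho_{ij}\rho_{st}\alpha,
\end{equation}
as both sides are the restriction of $z_{ij}^2z_{st}^2\alpha$ to $z_i=z_j$,
$z_s=z_t$.

To add a new variable $z_k$ we use the functions
\[
\theta^k_{st}=\frac1{z_{ks}}-\frac1{z_{kt}}=\frac{z_{st}}{z_{ks}z_{kt}}.
\]

\begin{lemma}\label{lem:closed}\leavevmode
\begin{enumerate}
\item\label{closed:rho} If $|I|\ge3$, then
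$\rho_{ij}C^I\subseteq C^{I\setminus i}$.
\item\label{closed:theta} If $k\notin I$, and $s\ne t$, $p\ne q$ are elements of
$I$, then $\theta^k_{st}\theta^k_{pq}\,C^I\subseteq C^{I\cup k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be connected.

(\ref{closed:rho}) The function $\rho_{ij}\pi(M)$ vanishes unless $m_{ij}=2$. In
that case it equals $\pm\pi(M')$, where $M'$ is obtained by merging $i$ into
$j$, so that $m'_{jp}=m_{ip}+m_{jp}$. The cuts of $M'$ are the cuts of $M$ that
do not separate $i$ from $j$, and row $j$ of $M'$ has sum $8-2m_{ij}=4$.

(\ref{closed:theta}) Add to $M$ an isolated vertex $k$. Every non-trivial cut
still has size at least 4, except the one separating $k$ from $I$. Up to sign,
multiplication by $\theta^k_{st}$ lowers $m_{st}$ by 1 and raises $m_{sk}$ and
$m_{kt}$ by 1. This preserves the row sums indexed by $I$. It decreases no cut,
because a cut separating $s$ from $t$ also separates $k$ from one of them. After
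two such steps row $k$ has sum 4.
\end{proof}

\subsection{Connected functions with prescribed poles}

The relation \eqref{rhorho} is the only constraint on the double poles.

\begin{proposition}\label{prop:poles}
Let $|I|\ge4$. Suppose that functions $\beta_{ij}\in C^{I\setminus i}$ are given
for all $i<j$ in $I$, and that $\rho_{st}\beta_{ij}=\rho_{ij}\beta_{st}$
whenever $i,j,s,t$ are distinct. Then some $\alpha\in C^I$ satisfies
$\rho_{ij}\alpha=\beta_{ij}$ for all $i<j$.
\end{proposition}

We first treat a single pole.

\begin{lemma}\label{lem:onepole}
Let $|I|\ge4$, let $i\ne j$ be in $I$, and let $\beta\in C^{I\setminus i}$.
There is $\alpha\in C^I$ such that $\rho_{ij}\alpha=\beta$, and every double
pole of $\alpha$ other than $\{i,j\}$ is disjoint from $\{i,j\}$ and is a double
pole of $\beta$.
\end{lemma}

\begin{proof}
Suppose first that at most two double poles of $\beta$ contain $j$. Choose
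distinct $p,q\in I\setminus\{i,j\}$ so that these poles are among $\{j,p\}$ and
$\{j,q\}$, and put
\begin{equation}\label{split}
\alpha=\theta^i_{jp}\theta^i_{jq}\,\beta
=\frac{z_{jp}\,z_{jq}}{z_{ij}^2\,z_{ip}\,z_{iq}}\,\beta .
\end{equation}
Then $\alpha\in C^I$ by Lemma~\ref{lem:closed}, and $\rho_{ij}\alpha=\beta$. The
numerator removes the double poles $\{j,p\}$ and $\{j,q\}$, and the denominator
creates no double pole except $\{i,j\}$. So $\alpha$ is as required. This covers
the case $|I|=4$.

For $|I|\ge5$ we use induction on $|I|$. For each $p\in I\setminus\{i,j\}$,
apply the lemma to the set $I\setminus i$, the pair $(p,j)$ and the function
$\rho_{pj}\beta$. We obtain $\beta_p\in C^{I\setminus i}$ with
$\rho_{pj}\beta_p=\rho_{pj}\beta$. Every double pole of $\beta_p$ other than
$\{p,j\}$ avoids $p$ and $j$ and is a double pole of $\rho_{pj}\beta$, hence of
$\beta$ by \eqref{rhorho}. Therefore $\beta_0=\beta-\sum_p\beta_p$ has no double
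pole containing $j$.

Thus each term of the sum $\beta=\beta_0+\sum_p\beta_p$ has at most one double
pole containing $j$, and its remaining double poles are double poles of $\beta$.
Apply \eqref{split} to each term and add the results.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
Start with $\alpha=0$ and treat the pairs $i<j$ one at a time. At the pair
$(i,j)$, add to $\alpha$ the function $\alpha'$ that Lemma~\ref{lem:onepole}
provides for $\beta=\beta_{ij}-\rho_{ij}\alpha$. This achieves the required
equality at $(i,j)$. We check that $\rho_{st}\alpha'=0$ for each pair $(s,t)$
treated earlier. If $\{s,t\}$ meets $\{i,j\}$, the lemma says so directly.
Otherwise it says so because
$\rho_{st}\beta=\rho_{ij}(\beta_{st}-\rho_{st}\alpha)=0$.
\end{proof}

\subsection{The operator $E_k$}

This subsection is needed only for Theorem~\ref{main}(\ref{main:vir}). For
$\beta\in C^I$ and $k\notin I$ put
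\[
E_k\beta=\sum_{i\in I}\Big(\frac{2}{z_{ki}^2}+\frac1{z_{ki}}\,\partial_{z_i}\Big)\beta .
\]
The sum always runs over all variables of the function to which $E_k$ is
applied.

\begin{proposition}\label{prop:E}
Let $\beta\in C^I$, let $i\ne j$ lie in $I$, and let $k\ne h$ lie outside $I$.
Then
\begin{enumerate}
\item\label{E:in} $E_k\beta\in C^{I\cup k}$ and $\rho_{kj}E_k\beta=2\beta$;
\item\label{E:rho} $\rho_{ij}E_k\beta=E_k\rho_{ij}\beta$ if $|I|\ge3$;
\item\label{E:comm} $E_kE_h\beta=E_hE_k\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\beta=\pi(M)$ with $M$ connected. Put $u_s=z_{ks}^{-1}$. The
derivation $\sum_s u_s\partial_{z_s}$ sends $z_{st}$ to
$u_s-u_t=u_su_t\,z_{st}$, so it multiplies $\pi(M)$ by
$-\sum_{s<t}m_{st}u_su_t$. Since the row sums equal 4, we also have
$2\sum_su_s^2=\frac12\sum_{s<t}m_{st}(u_s^2+u_t^2)$. Hence
\begin{equation}\label{Epi}
E_k\pi(M)=Q_k(M)\,\pi(M),\qquad
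Q_k(M)=\frac12\sum_{s<t}m_{st}\big(\theta^k_{st}\big)^2 .
\end{equation}

The first claim of (\ref{E:in}) now follows from
Lemma~\ref{lem:closed}(\ref{closed:theta}), and the second from the definition
of~$E_k$.

Both sides of (\ref{E:rho}) vanish unless $m_{ij}=2$. In that case
(\ref{E:rho}) holds because the substitution $z_i=z_j$ turns $Q_k(M)$ into
$Q_k(M')$, where $M'$ is the merged matrix from the proof of
Lemma~\ref{lem:closed}.

For (\ref{E:comm}), apply \eqref{Epi} to each term of $E_h\pi(M)$. It shows that
$E_k$ multiplies $(\theta^h_{st})^2\pi(M)$ by
$Q_k(M)+(\theta^k_{sh})^2+(\theta^k_{th})^2-(\theta^k_{st})^2$. Therefore
\[
\frac{E_kE_h\pi(M)}{\pi(M)}=Q_k(M)Q_h(M)+\frac12\sum_{s<t}m_{st}
\bigg(\frac{z_{st}^2}{(z_{sk}z_{kh}z_{ht})^2}
+\frac{z_{st}^2}{(z_{sh}z_{hk}z_{kt})^2}
-\big(\theta^k_{st}\theta^h_{st}\big)^2\bigg),
\]
which is symmetric in $k$ and $h$.
\end{proof}

\section{The correlation functions}\label{sec:corr}

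From now on $A$ and $G$ are as in Theorem~\ref{main}. We assume $A\ne0$, since
otherwise $V=\kk\vac$ will do. If $A$ has a unit $e$, put $\omega=2e$. If it has
none, all statements involving $\omega$ are to be ignored.

Let $\ba=(a_i)_{i\in I}\in A^I$. We write $\ba_J$ for its restriction to
$J\subseteq I$, and $r_{ij}\ba\in A^{I\setminus i}$ for the family obtained by
deleting $a_i$ and replacing $a_j$ with $a_ia_j$. The group $G$ acts on $A^I$
diagonally. A bijection $\sigma:I\to I'$ acts on families by moving $a_i$ to
position $\sigma(i)$, and on functions by renaming $z_i$ as $z_{\sigma(i)}$.

\subsection{Connected correlation functions}

\begin{proposition}\label{prop:gamma}
There are multilinear maps $\gamma:A^I\to C^I$, one for each $I$ with $|I|\ge2$,
such that
\begin{itemize}
\item[\textup{(C1)}] $\gamma(a_1,a_2)=\form{a_1}{a_2}\,z_{12}^{-4}$;
\item[\textup{(C2)}] $\gamma(\sigma g\ba)=\sigma\gamma(\ba)$ for all bijections
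$\sigma:I\to I'$ and all $g\in G$;
\item[\textup{(C3)}] $\rho_{ij}\gamma(\ba)=\gamma(r_{ij}\ba)$ if $|I|\ge3$ and
$i\ne j$;
\item[\textup{(C4)}] $\gamma(\ba)=E_k\gamma(\ba_{I\setminus k})$ if $|I|\ge3$
and $a_k=\omega$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $l=|I|$. It suffices to treat $I=\{1,\dots,l\}$ with
$\sigma$ in the symmetric group $\Sigma_l$, since (C2) then defines $\gamma$ on
all other sets of size $l$. For $l=2$ use (C1). For $l=3$ put
\[
\gamma(a_1,a_2,a_3)=\form{a_1a_2}{a_3}\,(z_{12}z_{13}z_{23})^{-2}.
\]
The coefficient is $G$-invariant and symmetric in $a_1,a_2,a_3$, so (C2) and
(C3) hold. So does (C4), because $\form{a_1a_2}\omega=2\form{a_1}{a_2}$, and
$E_3z_{12}^{-4}=2(z_{12}z_{13}z_{23})^{-2}$ by \eqref{Epi}.

Let $l\ge4$. The conditions (C3) for $(i,j)$ and for $(j,i)$ are equivalent, by
commutativity of $A$ and (C2) for smaller sets. Choose a basis of $A$ containing
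$\omega$. For each family $\ba$ of basis vectors we define a function
$\tilde\gamma(\ba)\in C^I$ satisfying (C3) and (C4).

\emph{Case 1: no $a_k$ equals $\omega$.} Put $\beta_{ij}=\gamma(r_{ij}\ba)$. For
distinct $i,j,s,t$ the induction hypothesis gives
$\rho_{st}\beta_{ij}=\gamma(r_{st}r_{ij}\ba)=\rho_{ij}\beta_{st}$. Let
$\tilde\gamma(\ba)$ be a function provided by Proposition~\ref{prop:poles}.

\emph{Case 2: $a_k=\omega$ for some $k$.} Put
$\tilde\gamma(\ba)=E_k\gamma(\ba_{I\setminus k})$. If also $a_h=\omega$ with
$h\neq k$, this equals $E_kE_h\gamma(\ba_{I\setminus\{k,h\}})$ by induction. So
it is independent of the choice of $k$, by
Proposition~\ref{prop:E}(\ref{E:comm}). For $i,j\ne k$, the rest of that
proposition and the induction hypothesis give
\[
\rho_{kj}\tilde\gamma(\ba)=2\gamma(\ba_{I\setminus k})=\gamma(r_{kj}\ba),\qquad
\rho_{ij}\tilde\gamma(\ba)=E_k\gamma(r_{ij}\ba_{I\setminus k})=\gamma(r_{ij}\ba).
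\]

Extend $\tilde\gamma$ to $A^I$ by multilinearity, which preserves (C3) and (C4).
For $\sigma\in\Sigma_l$ and $g\in G$, the map
$\ba\mapsto\sigma^{-1}\tilde\gamma(\sigma g\ba)$ satisfies (C3) and (C4) too.
Indeed, $g$ preserves the product and fixes $\omega$, and the right-hand sides
involve only smaller sets, for which (C2) is known. The average of these maps
over $\Sigma_l\times G$ is the required $\gamma$.
\end{proof}

\subsection{Full correlation functions}

For any finite $I$ and $\ba\in A^I$ define
\begin{equation}\label{phi}
\phi(\ba)=\sum_P\ \prod_{J\in P}\gamma(\ba_J),
\end{equation}
where $P$ runs over the partitions of $I$ into blocks of size at least 2. In
particular $\phi=1$ if $I$ is empty, and $\phi=0$ if $|I|=1$. The map $\phi$ is
multilinear and satisfies (C2), and $\phi(\ba)$ is homogeneous of degree
$-2|I|$.

\begin{lemma}\label{lem:ope}
For distinct $i,j\in I$ we have
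\begin{equation}\label{ope}
\phi(\ba)=\form{a_i}{a_j}\,z_{ij}^{-4}\,\phi(\ba_{I\setminus\{i,j\}})
+z_{ij}^{-2}\,\phi(r_{ij}\ba)+z_{ij}^{-1}\,\eta,
\end{equation}
where $\eta$ has no pole along $z_i=z_j$. If $a_i=\omega$, then
$\eta|_{z_i=z_j}=\partial_{z_j}\phi(\ba_{I\setminus i})$.
\end{lemma}

\begin{proof}
The partitions that separate $i$ from $j$ contribute no pole along $z_i=z_j$.
Those having $\{i,j\}$ as a block give the first term, by (C1). In the remaining
ones, $i$ and $j$ lie in a block $J$ of size at least 3. Deleting $i$ matches
these bijectively with the partitions of $I\setminus i$ into blocks of size at
least 2. Now apply (C3), and for the last claim (C4), to the factor
$\gamma(\ba_J)$.
\end{proof}

\section{The algebra $V$}\label{sec:V}

\subsection{Constructing $V$}

Let $U$ be the tensor algebra of the space $A\otimes\kk[t,t^{-1}]$. Write
$a(n)=a\otimes t^n$ and $a(z)=\sum_na(n)z^{-n-1}$, and grade $U$ by
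$\deg a(n)=1-n$. Define a linear functional $f:U\to\kk$ by $f(1)=1$ and
\begin{equation}\label{f}
f\big(a_1(z_1)\cdots a_l(z_l)\big)=\phi(a_1,\dots,a_l),
\end{equation}
where on the right each $z_{ij}^{-1}$ with $i<j$ is expanded in non-negative
powers of $z_j$. This expansion is a ring homomorphism into
$\kk((z_1))\cdots((z_l))$ and commutes with partial derivatives.

A word of length $l$ and degree $d$ occurs on the left of \eqref{f} with a
monomial of degree $d-2l$. Hence $f(U_d)=0$ for $d\ne0$, and the left ideal
\[
N=\{u\in U\mid f(xu)=0\text{ for all }x\in U\}
\]
is graded. Let $V=U/N$. This is a graded $U$-module generated by the class
$\vac$ of $1$, and $\vac\ne0$ because $f(1)=1$.

\begin{lemma}\label{lem:OZ}
If $u\in U_d$ and $d\le1$, then $u\vac=f(u)\vac$. Consequently
$V=\kk\vac\oplus V_2\oplus V_3\oplus\cdots$.
\end{lemma}

\begin{proof}
We must show that $f(xu)=f(x)f(u)$ for all $x\in U$. We may assume that
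\[
x=a_1(n_1)\cdots a_k(n_k),\qquad u=a_{k+1}(n_{k+1})\cdots a_l(n_l).
\]
Put $K=\{k+1,\dots,l\}$, and call the total degree of a monomial in the
variables $z_i$, $i\in K$, its $K$-degree. Then $f(xu)$ is the coefficient in
$\phi(a_1,\dots,a_l)$ of a monomial of $K$-degree $d-2|K|$.

Let $M$ be a connected matrix on a block $J$. In the expansion of $\pi(M)$, a
factor $z_{ij}^{-m_{ij}}$ with $i,j\in K$ has $K$-degree $-m_{ij}$, and the
other factors contain no negative powers of the variables indexed by $K$. By
\eqref{count}, every monomial of this expansion has $K$-degree at least
\[
-2|J\cap K|+\tfrac12M(J\cap K).
\]
The last term is at least 2 if $J$ meets both $K$ and its complement, and is 0
otherwise. So a partition with a block meeting both sets contributes to
\eqref{phi} only in $K$-degrees at least $2-2|K|$, and does not affect $f(xu)$.
The other partitions add up to $\phi(a_1,\dots,a_k)\,\phi(\ba_K)$, in which our
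monomial has coefficient $f(x)f(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\paragraph{The products.}
Take $(i,j)=(l-1,l)$, $a_i=a$ and $a_j=b$ in \eqref{ope}. The expansion of
$\eta$ contains no negative powers of $z_i$ or $z_j$. Set $z_j=0$ and compare
the coefficients of $z_i^{-4}$, of $z_i^{-2}$ and, when $a=\omega$, of
$z_i^{-1}$. By \eqref{f} and Lemma~\ref{lem:ope} we find, for all $x\in U$,
\begin{gather*}
f\big(x\,a(3)b(-1)\big)=\form ab f(x),\qquad
f\big(x\,a(1)b(-1)\big)=f\big(x\,(ab)(-1)\big),\\
f\big(x\,\omega(0)b(-1)\big)=f\big(x\,b(-2)\big).
\end{gather*}
Since the form is non-degenerate, the first identity shows that the map
$b\mapsto b(-1)\vac$ is injective. We use it to identify $A$ with a subspace of
$V_2$. The three identities then read
\begin{equation}\label{products}
a(3)b=\form ab\,\vac,\qquad a(1)b=ab,\qquad \omega(0)b=b(-2)\vac .
\end{equation}

\paragraph{The vertex algebra structure.}
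We check the hypotheses of Theorem~\ref{thm:exist}. We have $V=U\vac$. The
grading of $V$ is bounded below, so $a(z)$ maps $V$ to $V((z))$. For $n\ge0$,
Lemma~\ref{lem:OZ} gives $a(n)\vac=f(a(n))\vac=0$, so $a(z)\vac\in a+zV[[z]]$.

Let $D$ be the derivation of $U$ defined by $D\big(a(z)\big)=\partial_za(z)$.
The functions $\phi(\ba)$ are killed by $\sum_i\partial_{z_i}$, so $f\circ D=0$.
Thus $f(x\,Du)=-f\big((Dx)u\big)$, and $D$ preserves $N$. The induced operator
on $V$ satisfies $D\vac=0$ and $[D,a(z)]=\partial_za(z)$.

Interchange the factors $a_i(z_i)$ and $a_{i+1}(z_{i+1})$ on the left of
\eqref{f}. By (C2), the result is an expansion of the same rational function.
The only difference is that $z_{i,i+1}^{-1}$ is now expanded in non-negative
powers of $z_i$. By \eqref{ope}, multiplication by $z_{i,i+1}^4$ removes this
pole, and hence the difference. So $f\big(x\,(z-w)^4[a(z),b(w)]\,u\big)=0$ for
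all $x,u\in U$, that is, $(z-w)^4[a(z),b(w)]=0$ on $V$.

Therefore $V$ is a vertex algebra generated by $A$. Induction on the length of
$v=a_1(n_1)\cdots a_l(n_l)\vac$, using \eqref{assoc}, shows that $v(n)$ has
degree $\deg v-n-1$. So $V$ is a graded vertex algebra. It is OZ by
Lemma~\ref{lem:OZ}, and \eqref{products} proves (\ref{main:emb}).

\paragraph{Simplicity.}
Let $0\ne v\in V$, and let $v_d$ be its non-zero homogeneous component of
highest degree. By the definition of $N$, some $x\in U_{-d}$ sends $v_d$ to a
non-zero element of $V_0=\kk\vac$. It sends the other components of $v$ to
negative degrees, hence to 0. So every ideal containing $v$ contains $\vac$ and
equals $V$.

\paragraph{The Virasoro element.}
By \eqref{products} we have $\omega(0)b=Db$ and $\omega(1)b=2b$ for $b\in A$.
Then \eqref{comm} gives
\[
[\omega(0),b(n)]=-n\,b(n-1),\qquad [\omega(1),b(n)]=(1-n)\,b(n).
\]
These are also the commutators of $b(n)$ with $D$ and with the grading operator
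respectively, and all four operators kill $\vac$. Since $V=U\vac$, it follows
that $\omega(0)=D$ and that $\omega(1)$ is the grading operator. As noted in
Section~\ref{sec:general}, this proves (\ref{main:vir}).

\paragraph{Automorphisms.}
Let $g\in G$ act on the algebra $U$ by $a(n)\mapsto(ga)(n)$. By (C2) it
preserves $f$, hence $N$. So $G$ acts on $V$, fixing $\vac$ and extending its
faithful action on $A$. The identity $gY(v,z)g^{-1}=Y(gv,z)$ holds for $v=\vac$
and for $v\in A$, and therefore for all $v$ by \eqref{assoc}. This proves
(\ref{main:aut}).\qed

\subsection{The action of $sl_2$ and the invariant form}\label{sec:sl2}

In \cite{roitman} all vertex algebras are required to have an \emph{$sl_2$
structure}. This is a locally nilpotent operator $D^*$ of degree $-1$ such that
$D^*\vac=0$ and
\begin{equation}\label{Dstar}
[D^*,Y(v,w)]=(w^2\partial_w+2dw)\,Y(v,w)+Y(D^*v,w),\qquad v\in V_d .
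\end{equation}
We show that $V$ has one. Let $D^*$ be the derivation of $U$ defined by
$D^*\big(a(z)\big)=(z^2\partial_z+4z)\,a(z)$, that is,
$D^*\big(a(n)\big)=(2-n)\,a(n+1)$. For connected $M$, the derivation
$\sum_iz_i^2\partial_{z_i}$ multiplies $\pi(M)$ by
$-\sum_{i<j}m_{ij}(z_i+z_j)=-4\sum_iz_i$. Hence $f\circ D^*=0$, and $D^*$
descends to $V$ just as $D$ did. It kills $\vac$, commutes with $G$, and is
locally nilpotent because it has degree $-1$.

The identity \eqref{Dstar} holds for $v=\vac$. Assume it for $v\in V_d$, and let
$v'=a(m)v$ with $a\in A$, so that $v'$ has degree $d'=d+1-m$. Commute $D^*$ with
the right-hand side of \eqref{assoc}, and use the operator identity
\[
(z-w)^m\big(z^2\partial_z+4z+w^2\partial_w+2dw\big)
=\big(\partial_z\circ z^2+w^2\partial_w+2d'w+(2-m)(z-w)\big)\circ(z-w)^m .
\]
As $\Res_z\partial_z=0$, we obtain
\[
[D^*,Y(v',w)]=(w^2\partial_w+2d'w)\,Y(v',w)
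+Y\big((2-m)\,a(m+1)v+a(m)D^*v,\,w\big),
\]
which is \eqref{Dstar} for $v'$. So \eqref{Dstar} holds on all of $V$.

By a theorem of Li \cite{li}, in the generality of \cite{roitmanforms}, the
invariant bilinear forms on a vertex algebra with an $sl_2$ structure are
symmetric and correspond bijectively to the linear functionals on $V_0/D^*V_1$.
Here $V_0/D^*V_1=\kk$, so $V$ has a non-zero invariant form. Its radical is an
ideal, and vanishes because $V$ is simple.

\begin{remark}\label{rem:degenerate}
Theorem~\ref{main} remains true if the form on $A$ is degenerate. Let $A$ act on
its dual space $A^*$ by $(a\lambda)(c)=\lambda(ac)$, and define on $A\oplus A^*$
\[
(a+\lambda)(b+\mu)=ab+a\mu+b\lambda,\qquad
\form{a+\lambda}{b+\mu}=\form ab+\lambda(b)+\mu(a).
\]
This product is commutative, and the form is symmetric, invariant and
non-degenerate. A unit of $A$ is a unit of $A\oplus A^*$, and $G$ acts on
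$A\oplus A^*$ by automorphisms. It remains to apply the theorem to
$A\oplus A^*$.
\end{remark}

\end{document}
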